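\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\newcommand{\pf}{\textit{Proof.} }
\newcommand{\fin}{\hfill$\diamond$\vskip12pt}

\begin{document}

\title{Global solutions, uniqueness and non-uniqueness for a 2D chemotaxis-fluid system with measure data and large oxygen concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the prototypical chemotaxis-Navier-Stokes system in $\R^2$ when the initial density $n_0$ and vorticity $\zeta_0$ are finite measures. We obtain global solutions for every bounded initial oxygen concentration $c_0\geq0$ and every Lipschitz potential, with no smallness condition and no assumption on $\nabla c_0$. Uniqueness holds for arbitrary $\zeta_0$ under conditions imposed only at the atoms of $n_0$. In particular, it holds when $n_0$ has no atoms, and for all measures when $\nabla c_0\in L^2$ and $\|c_0\|_\infty$ is below an absolute constant. Some condition is necessary: we construct two different global solutions issuing from the same Dirac mass and the same bounded oxygen concentration.
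\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem in $\R^2$ for the system
\begin{equation}\label{CNS}
\begin{cases}
\partial_tn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\[1mm]
\partial_tc+u\cdot\nabla c=\Delta c-nc,\\[1mm]
\partial_t\zeta+u\cdot\nabla\zeta=\Delta\zeta+\nabla^\perp\cdot(n\nabla\phi),\qquad u=S*\zeta,\\[1mm]
(n,c,\zeta)|_{t=0}=(n_0,c_0,\zeta_0),
\end{cases}
\end{equation}
where $S(x)=x^\perp/(2\pi|x|^2)$ and $x^\perp=(-x_2,x_1)$. Bacteria with density $n\ge0$ swim towards oxygen with concentration $c\ge0$ and consume it. Both are carried by a viscous fluid with velocity $u$ and vorticity $\zeta$, on which the bacteria act through a given potential $\phi$. This is the vorticity form of the model of Tuval \textit{et al.} \cite{Tuval}, with constant sensitivity and linear consumption.

For regular data, large global solutions are known in two dimensions. We refer to Winkler \cite{Winkler} for bounded convex domains and to \cite{ZZ,CKLL} for the plane. This theory rests on an entropy functional going back to Duan \textit{et al.} \cite{DLM}. Recently, Shi \textit{et al.} \cite{SWY} used localized entropy estimates to treat large smooth data for the chemotaxis-Stokes system in $\R^3$.

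The entropy is infinite for singular measures, and less is known about such data. Without the fluid, Wang \textit{et al.} \cite{WWX} obtained radial solutions in a disk. Heihoff \cite{Heihoff} considered bounded domains of $\R^N$ and arbitrary measures $n_0$, assuming $\|c_0\|_\infty<2/(3N)$. For the full system \eqref{CNS}, Ferreira and Lima \cite{FL} constructed global solutions with $n_0,\zeta_0$ in the space $\mathcal M(\R^2)$ of finite measures, provided that
\begin{equation}\label{FLhyp}
\|c_0\|_\infty\ \text{is small},\qquad\nabla c_0\in L^2,\qquad\nabla\phi\in H^2.
\end{equation}
They proved uniqueness when, in addition, the atomic parts of both $n_0$ and $\zeta_0$ are small. Uniqueness with large atoms is known for the Navier-Stokes equations \cite{GW,GG}, and for the parabolic-elliptic Keller-Segel system with atoms below $8\pi$ \cite{BM}.

We ask whether \eqref{CNS} has a unique global solution under the sole hypotheses
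\begin{equation}\label{data}
0\le n_0\in\mathcal M(\R^2),\qquad0\le c_0\in L^\infty(\R^2),\qquad\zeta_0\in\mathcal M(\R^2),\qquad\nabla\phi\in L^\infty(\R^2).
\end{equation}
These spaces for the initial data are critical for the scaling
\begin{equation}\label{scaling}
(n,c,\zeta)(x,t)\mapsto(\lambda^2n,c,\lambda^2\zeta)(\lambda x,\lambda^2t),\qquad\phi(x)\mapsto\phi(\lambda x).
\end{equation}
The answer has three parts.
\begin{itemize}
\item[$(i)$] A global solution always exists (Theorem \ref{exist}). The first two conditions in \eqref{FLhyp} are thus removed, and the third is relaxed enough to include constant gravity.
\item[$(ii)$] The solution is unique under conditions imposed only at the atoms of $n_0$ (Theorem \ref{unique}). Nothing beyond \eqref{data} is needed if $n_0$ has no atoms. In the setting \eqref{FLhyp}, with an absolute smallness constant, uniqueness holds for all measures $n_0$ and $\zeta_0$.
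\item[$(iii)$] Under \eqref{data} alone, uniqueness is false, even with the fluid at rest (Theorem \ref{nonunique}).
\end{itemize}

For $(i)$ we localize the entropy of \cite{DLM,Winkler} in a frame moving with the fluid, and obtain a scale-invariant pointwise bound. For $(ii)$ we blow up the normalized difference of two solutions at $t=0$ and prove a Liouville-type property for the limit, using results of \cite{GW} and a weight of the kind introduced by Tao \cite{Tao}. For $(iii)$ we design an oxygen distribution in which the depletion left by a group of bacteria hinders escape from that group. Whichever of two groups holds the majority then keeps it through all scales. Non-uniqueness from critical data is known, by other mechanisms, for the Keller-Segel system with signal production \cite{BCD} and for the Navier-Stokes equations \cite{CP}. The latter construction also passes a binary choice from one scale to the next.

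Section \ref{secP} contains the notion of solution and the linear estimates. Existence, uniqueness and non-uniqueness are proved in Sections \ref{secE}, \ref{secU} and \ref{secN}, respectively.

\section{Preliminaries}\label{secP}

We denote by $G_t$ and $g_t$ the heat kernels of $\R^2$ and $\R$. The letters $C$ and $\nu$ stand for large and small positive constants that may change from line to line. Set
\[
\I[f](t)=\int_0^te^{(t-s)\Delta}f(s)\,ds,\qquad\D[f](t)=\int_0^t\nabla\cdot e^{(t-s)\Delta}f(s)\,ds,
\]
and consider the Kato-type norms $\tn f_T=\sup_{0<t\le T}(\|f(t)\|_1+t\|f(t)\|_\infty)$ and
\[
\|(n,c,\zeta)\|_T=\tn n_T+\tn\zeta_T+\sup_{0<t\le T}\big(\|c(t)\|_\infty+\sqrt t\,\|\nabla c(t)\|_\infty\big).
\]

\begin{definition}
A mild solution of \eqref{CNS} in $(0,T]$ is a triple of continuous functions on $\R^2\times(0,T]$ such that $n,c\ge0$, $\|(n,c,\zeta)\|_T<\infty$ and, with $u=S*\zeta$,
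\begin{equation}\label{IF}
\begin{gathered}
n=e^{t\Delta}n_0-\D[n(u+\nabla c)],\qquad c=e^{t\Delta}c_0-\D[uc]-\I[nc],\\
\zeta=e^{t\Delta}\zeta_0-\D[u\zeta+n\nabla^\perp\phi].
\end{gathered}
\end{equation}
It is global if this holds for every finite $T$.
\end{definition}

The solutions of \cite{FL} belong to this class, as one sees by inserting their $L^p$-bounds into Duhamel's formula on $(t/2,t)$. We recall the Biot-Savart estimates
\begin{equation}\label{BS}
\|u\|_\infty^2\le C\|\zeta\|_1\|\zeta\|_\infty,\qquad\|u\|_4\le C\|\zeta\|_{4/3},\qquad\|\nabla u\|_2=\|\zeta\|_2,
\end{equation}
and the Gaussian inequalities
\begin{equation}\label{gauss}
\int\frac{|x|^2}{t}F^2G_t\le C\int(t|\nabla F|^2+F^2)G_t,\qquad\int F^2G_t\le2t\int|\nabla F|^2G_t\ \text{ if }\int FG_t=0.
\end{equation}
Interior parabolic estimates \cite{LSU} will be used freely, together with the following two facts.

(P1) Let $k\in\{1,2\}$ and let $\rho$ be a bounded solution of $\partial_t\rho+\nabla\cdot(b\rho+f)=\Delta\rho$ in $\R^k\times[0,1]$, with $\|b\|_{L^4_tL^\infty_x}\le2$. Then $\|\rho(1)\|_{C^{1/4}}\le C(\sup_t\|\rho\|_1+\|f\|_{L^8_{t,x}})$. Indeed, Duhamel's formula on $[(1-\nu)t,t]$ bounds $\sup_tt^{k/2}\|\rho\|_\infty$ by absorption, and a second application gives the H\"older norm. By scaling, if $k=2$ and $|b|\le N/\sqrt t$ with $N\ge1$, then
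\begin{equation}\label{sup}
t\|\rho(t)\|_\infty\le CN^2\Big(\sup_{s\le t}\|\rho(s)\|_1+\tn{\sqrt s f}_t\Big).
\end{equation}

(P2) If $\nabla\cdot u=0$, the evolution operator $\mathcal U_{t,s}$ of $\partial_t+u\cdot\nabla-\Delta$ is a positive contraction on each $L^p$, and $\|\mathcal U_{t,s}\|_{L^p\to L^\infty}\le C(t-s)^{-1/p}$ with $C$ independent of $u$ (see \cite{CL}).

A mild solution attains its data in $\mathcal S'$, and $n,\zeta\in C((0,T];L^1\cap L^\infty)$. For $t\ge\epsilon>0$, the functions $n,\zeta,u,\nabla u,\nabla c$ are H\"older continuous, with bounds depending only on $\epsilon$, $T$, $\|(n,c,\zeta)\|_T$ and $\|\nabla\phi\|_\infty$. Schauder estimates then give $n,c,\nabla c\in C^{2,1}$. Also, \eqref{IF} and \eqref{BS} imply $\|c(t)-e^{t\Delta}c_0\|_4\le Ct^{1/4}$. Hence (P2) and \eqref{IF} yield
\[
0\le c\le\|c_0\|_\infty,\qquad\|n(t)\|_1=n_0(\R^2).
\]
The H\"older bounds, the Arzel\`a-Ascoli theorem and dominated convergence in \eqref{IF} give the next lemma. For the convergence of the velocities, note that $S$ vanishes at infinity and the vorticities are bounded in $L^1$.

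\begin{lemma}\label{compact}
Let $(n_j,c_j,\zeta_j)$ be mild solutions that are bounded in $\|\cdot\|_T$. Suppose that their data converge weakly-$*$ and that $\nabla\phi_j$ converges in $L^\infty$. Then a subsequence converges, together with $\nabla c_j$ and $u_j$, locally uniformly in $\R^2\times(0,T]$ to a mild solution with the limit data.
\end{lemma}

The following estimate allows a critical drift of any size. The contraction argument in its proof is that of Harris' theorem, in the form given in \cite{HM}.

\begin{lemma}\label{linear}
Let $|b|\le N/\sqrt t$, $\tn\rho_T<\infty$ and $\rho=-\D[b\rho+f]$. Then $\tn\rho_T\le C_N\tn{\sqrt tf}_T$. If moreover $|f|\le Ct^{-1/2}G_t$, then $\int\rho^2/G_t$ is bounded and $\int G_t|\nabla(\rho/G_t)|^2$ is locally integrable in $(0,T]$.
\end{lemma}

\pf Fix $t$, and let $\psi$ solve $\partial_s\psi+\Delta\psi+b\cdot\nabla\psi=0$ for $0<s<t$, with $\psi(t)\in C_c^\infty$ and $|\psi(t)|\le1$. Put
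\[
[\psi]_s=\sup_{x,x'}\frac{|\psi(x,s)-\psi(x',s)|}{1+\epsilon|x-x'|/\sqrt s}.
\]
We claim that $[\psi]_s\le\theta[\psi]_{4s}$ for some $\epsilon>0$ and $\theta<1$ depending only on $N$. By scaling, take $s=1$. Then $\psi(x,1)=\int\psi(\cdot,4)\,d\pi_x$, where $\pi_x$ is the transition probability of a diffusion with drift bounded by $N$. Thus $\int|y-x|\,d\pi_x(y)\le R/2$ for some $R=R(N)$. By the Gaussian lower bound \cite{Aronson}, $\pi_x$ and $\pi_{x'}$ have a common part of mass at least $\kappa=\kappa(N)>0$ whenever $r=|x-x'|\le3R$. Cancelling it, we get
\[
|\psi(x,1)-\psi(x',1)|\le[\psi]_4\Big(1-\kappa\mathbf 1_{\{r\le3R\}}+\frac\epsilon2(r+R)\Big).
\]
For $\epsilon=\kappa/R$ the last factor is at most $\theta(1+\epsilon r)$ with $\theta<1$, as claimed.

It follows that $[\psi]_s\le C(s/t)^\nu$, and interior gradient estimates give
\[
\|\nabla\psi(s)\|_\infty\le C_N\big(s^{-1/2}(s/t)^\nu+(t-s)^{-1/2}\big).
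\]
Now $\langle\rho(t),\psi(t)\rangle=\langle\rho(s),\psi(s)\rangle+\int_s^t\langle f,\nabla\psi\rangle$. The integral equation shows that $|\langle\rho(s),\psi(s)\rangle|\le C\sqrt s\|\nabla\psi(s)\|_\infty\to0$ as $s\to0$. This bounds $\|\rho(t)\|_1$, and \eqref{sup} completes the first assertion.

For the second, let $\rho^j$ solve the same equation with $f\mathbf 1_{\{t>1/j\}}$ in place of $f$. The first assertion gives uniform bounds and uniqueness, so $\rho^j\to\rho$ locally uniformly. Let $F=\rho^j/G_t$, $E=\int F^2G_t$ and $Q=t\int|\nabla F|^2G_t$. The weighted energy estimate reads
\[
tE'=-2Q+2t\int(bFG_t+f)\cdot\nabla F\le-Q+C(E+1).
\]
Since $F$ is bounded on $\{|x|\le R\sqrt t\}$ uniformly in $j$, \eqref{gauss} gives $E\le CR^{-2}(Q+E)+C_R$ for every $R$. Taking $R$ large, we obtain $tE'+E+Q/2\le C$, with $E(1/j)=0$. It remains to let $j\to\infty$.\fin

Finally, we shall use the theorem of Gallay and Wayne \cite{GW} (see also \cite[Theorem 1.1]{GGL}). It states that a solution $\zeta\in C((0,T);L^1\cap L^\infty)$ of the unforced vorticity equation, which is bounded in $L^1$ and tends weakly-$*$ to $\alpha\delta_0$ as $t\to0$, equals $\alpha G_t$.

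\section{Global-in-time solutions with large data}\label{secE}

The next estimate takes the place of the smallness of $c_0$. It is important that its right-hand side is linear in the enstrophy.

\begin{proposition}\label{key}
Every mild solution with $n_0(\R^2)\le M$ and $\|c_0\|_\infty\le\Gamma$ satisfies
\begin{equation}\label{keyest}
\|n(t)\|_\infty+\|\nabla c(t)\|_\infty^2\le C(M,\Gamma)\Big(\frac1t+\sup_{t/2\le s\le t}\|\zeta(s)\|_2^2\Big).
\end{equation}
\end{proposition}

\pf Let $r^{-2}=2/t+\sup_{[t/2,t]}\|\zeta\|_2^2$ and rescale $[t-r^2,t]$ to $[0,1]$. Then $\|\nabla u\|_2\le1$, and we must bound $n$ and $\nabla c$ at an arbitrary point $(x_0,1)$. Let $a(1)=x_0$, and let $a'(t)$ be the mean of $u(t)$ on the ball $B_1(a(t))$. In the variable $x-a(t)$, the first two equations keep their form, with $u$ replaced by $u-a'$. By the Poincar\'e inequality we may therefore assume that
\[
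x_0=0,\qquad\|\nabla u(t)\|_2\le1,\qquad\|u(t)\|_{L^p(B_1)}\le C_p\quad(p<\infty).
\]
We may also assume $n,c>0$. If one of them vanishes identically, the corresponding terms below are omitted. The function $E=n\log n-n+1+|\nabla c|^2/(2c)\ge0$ satisfies
\begin{multline}\label{entropy}
(\partial_t+u\cdot\nabla-\Delta)E+\nabla\cdot(n\log n\,\nabla c)+\frac{|\nabla n|^2}n+c|D^2\log c|^2\\
=-\frac{n|\nabla c|^2}{2c}-\frac{\nabla c\cdot(\nabla u)\nabla c}c.
\end{multline}
Let $0\le\psi\le1$ be a cutoff that vanishes near the parabolic boundary of $B_1\times(0,1]$ and equals $1$ on $B_{1/2}\times[1/2,1]$. Set $q=c^{-3/4}|\nabla c|$ and $\Theta=1+\sqrt n+q$. The Sobolev inequality and the mass bound give
\[
\int\psi^{16}n^2\le C\|\nabla(\psi^8n)\|_1^2\le C\int\psi^{16}\frac{|\nabla n|^2}n+C.
\]
As in \cite{Winkler}, we write $q^4=|\nabla\log c|^2\nabla\log c\cdot\nabla c$ and integrate by parts to get
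\[
\int\psi^{16}q^4\le C\int\psi^{16}q^2\sqrt c\,|D^2\log c|+C\int\psi^{15}q^3.
\]
Thus the dissipation in \eqref{entropy} controls $\int\psi^{16}\Theta^4$, up to a constant. Moreover $E\le C\Theta^{5/2}$ and $n|\log n||\nabla c|\le C\Theta^{7/2}$. Testing \eqref{entropy} with $\psi^{16}$, we arrive at
\[
\iint\psi^{16}\Theta^4\le C+C\iint\big(\psi^{14}\Theta^{7/2}+\psi^{15}|u|\Theta^{5/2}+\psi^{16}|\nabla u|\Theta^2\big).
\]
Young's inequality now gives $\iint\psi^{16}\Theta^4\le C$. So $n$ is bounded in $L^2$, and $b=u+\nabla c$ in $L^4$, on $B_{1/2}\times(1/2,1)$.

For a cutoff $\psi$ adapted to this smaller cylinder, the equation for $n$ and the Ladyzhenskaya inequality yield
\[
\frac d{dt}\|n\psi\|_2^2+\frac12\|\nabla(n\psi)\|_2^2\le C\|b\|^4_{L^4(B_{1/2})}\|n\psi\|_2^2+C\|n\|^2_{L^2(B_{1/2})}.
\]
By Gronwall's lemma, $n\psi$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_{t,x}$. We conclude by interior estimates on shrinking cylinders. First, $c$ is bounded in $W^{2,1}_4$, so $b$ is bounded in every $L^p$ with $p<\infty$. Next, $n$ is bounded in $L^\infty$. Finally, $c$ is bounded in $W^{2,1}_5$, and so $\nabla c$ is bounded in $L^\infty$.\fin

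\begin{theorem}{(Global solutions)}\label{exist}
Under \eqref{data}, system \eqref{CNS} has a global mild solution. It satisfies $\|(n,c,\zeta)\|_T\le C(L,T)$, where $L$ is any bound for the four norms in \eqref{data}.
\end{theorem}

\pf Suppose first that the data are regular, meaning that $n_0,\zeta_0\in L^1\cap L^\infty$ and $c_0\in W^{1,\infty}$. The usual contraction argument gives a unique local solution bounded in these spaces. It has $n,c\ge0$ and continues as long as these norms stay bounded.

Let $\bar\zeta=\mathcal U_{t,0}\zeta_0$. By (P2), $\tn{\bar\zeta}_t\le C_0L$ with an absolute $C_0\ge1$. As long as $\tn\zeta_t\le C_0L+2$, estimates \eqref{BS} and \eqref{keyest} bound $\sup_{s\le t}\sqrt s\|u\|_\infty$ and $\tn n_t$ by $C(L)$. Lemma \ref{linear} with $f=n\nabla^\perp\phi$ then gives $\tn{\zeta-\bar\zeta}_t\le C(L)\sqrt t$. By continuity, the desired bound holds up to a time $T_0=T_0(L)>0$.

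For $t\ge T_0$, the enstrophy estimate and \eqref{keyest} imply
\[
\frac d{dt}\|\zeta\|_2^2\le\|\nabla\phi\|_\infty^2\|n\|_1\|n\|_\infty\le C(L)\Big(1+\sup_{T_0/2\le s\le t}\|\zeta(s)\|_2^2\Big).
\]
Hence $\|\zeta\|_2$, $\|n\|_\infty$ and $\|\nabla c\|_\infty$ are at most $C(L,T)$ for $T_0\le t\le T$. By \eqref{BS}, $\|u\zeta\|_1\le C\|\zeta\|_{4/3}^2\le C\|\zeta\|_2\|\zeta\|_1$. So Duhamel's formula and the singular Gronwall lemma bound $\|\zeta\|_1$, and therefore $\|u\|_4$. Since $\|\nabla\cdot e^{r\Delta}(u\zeta)\|_\infty\le Cr^{-3/4}\|u\|_4\|\zeta\|_\infty$, the same argument bounds $\|\zeta\|_\infty$. This proves the theorem for regular data. In general, we apply $e^{\epsilon\Delta}$ to the data and let $\epsilon\to0$ by means of Lemma \ref{compact}.\fin

\section{Uniqueness of solutions with measure data}\label{secU}

Let $(n_i,c_i,\zeta_i)$, $i=1,2$, be mild solutions with the same data. Their difference $(\rho,d,\omega)$, with $w=S*\omega$, solves the linear system
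\begin{equation}\label{diff}
\begin{gathered}
\rho=-\D[\rho(u_1+\nabla c_1)+n_2(w+\nabla d)],\qquad d=-\D[u_1d+wc_2]-\I[n_1d+c_2\rho],\\
\omega=-\D[u_1\omega+w\zeta_2+\rho\nabla^\perp\phi].
\end{gathered}
\end{equation}
We first study this system when the measures are carried by one point.

\begin{proposition}\label{liouville}
There are a nonincreasing function $\varepsilon:[0,\infty)\to(0,\infty)$ and an absolute constant $\delta_*>0$ with the following property. Let $\phi=0$, and let $(n_i,c_i,\zeta_i)$ be mild solutions in $(0,1]$ with data $(M\delta_0,c_0,\alpha\delta_0)$, where $0\le c_0\le\Gamma$. Assume that
\[
\text{(a)}\ \ M\Gamma\le\varepsilon(M+\Gamma+|\alpha|)\qquad\text{or}\qquad\text{(b)}\ \ c_0\equiv\Gamma\le\delta_*.
\]
Then every solution of \eqref{diff} with $\|(\rho,d,\omega)\|_1<\infty$ vanishes.
\end{proposition}

\pf \textit{The vorticity.} By \cite{GW}, $\zeta_1=\zeta_2=\alpha G_t$, so $u_1$ is tangent to the circles centered at the origin. Put $F=\omega/G_t$. Then $\int FG_t=0$, and $E=\int F^2G_t$ is bounded by Lemma \ref{linear}. We have
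\[
E'=-2\int|\nabla F|^2G_t+\frac\alpha t\int\omega\,x\cdot w.
\]
As observed in \cite{GW}, the last integral vanishes, because $S$ is odd and $x\cdot S(x)=0$. By \eqref{gauss}, $(tE)'\le0$. Hence $\omega=0$ and $w=0$.

Now $\partial_td+u_1\cdot\nabla d-\Delta d+n_1d=-c_2\rho$, and $\|d(s)\|_4\le Cs^{1/4}$. Since $n_1\ge0$, comparison and (P2) give
\begin{equation}\label{dbound}
|d(t)|\le\Gamma\int_0^t\mathcal U_{t,s}|\rho(s)|\,ds.
\end{equation}

\textit{Case (a).} Here the constants depend only on an upper bound for $M+\Gamma+|\alpha|$. By \eqref{keyest} and \eqref{sup}, $|u_i|+|\nabla c_i|\le C/\sqrt t$ and $\tn{n_i}_1\le CM$. From \eqref{dbound} and (P2) we get $|d|\le C\Gamma\tn\rho_1$, and the interior gradient estimate gives the same bound for $\sqrt t|\nabla d|$. Lemma \ref{linear} yields $\tn\rho_1\le CM\Gamma\tn\rho_1$. So $\rho=d=0$ if $CM\Gamma<1$.

\textit{Case (b).} We may assume $M,\Gamma>0$. We pass to the self-similar variables $\xi=x/\sqrt t$, $\tau=\log t$, multiply the densities by $t$ and the velocities by $\sqrt t$, and keep their names. Let $\mathcal L=\Delta+\frac12\xi\cdot\nabla$ and $P=ae^{-|\xi|^2/4}$ with $a>0$.

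First we construct a radial steady state $(\bar n,\bar c)$ with $\bar n=Pe^{\bar c}$. It must satisfy
\[
(re^{r^2/4}\bar c')'=ar\bar ce^{\bar c},\qquad\bar c'(0)=0,\qquad\bar c(\infty)=\Gamma.
\]
Replace $\bar c$ by $\min\{\bar c,\Gamma\}$ on the right-hand side. The solution with $\bar c(0)\in[0,\Gamma]$ is then nondecreasing and has a finite limit. This limit is continuous in $(a,\bar c(0))$ and strictly increasing in $\bar c(0)$, so it equals $\Gamma$ for exactly one $\bar c(0)$, which depends continuously on $a$. Since $P\le\bar n\le e^\Gamma P$, we can choose $a$ with $\int\bar n=M$. Together with the Oseen vortex, $(\bar n,\bar c)$ defines a mild solution with the given data.

It suffices to treat two situations, both with $(n_2,c_2)=(\bar n,\bar c)$. In the first, $(\rho,d)=(n_1-\bar n,c_1-\bar c)$; this shows that every mild solution is the steady one. In the second, $(n_1,c_1)=(\bar n,\bar c)$ and $(\rho,d)$ is arbitrary. We handle them together. All constants in the differential inequalities below are absolute.

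Set $V=100+|\xi|^2$ and $s=P/V$. With $\mathcal L^*=\Delta-\frac12\xi\cdot\nabla-1$, direct computations give
\[
\mathcal Ls^{-1}\le Vs^{-1},\qquad\mathcal L^*P\le\tfrac12VP,\qquad\mathcal L^*(Vs^{-1/2})\le-\tfrac1{250}V^2s^{-1/2}.
\]
On the bounded set $\{s>1\}$ we have $V\le\bar n$, so $\bar c\le\Gamma/s$ there by the maximum principle. Thus
\begin{equation}\label{core}
\bar cP\le\Gamma V\min\{s,1\}\quad\text{in }\R^2.
\end{equation}
Define $F=\rho/P$, $\varphi=1+4c_1^2$, $\psi=V(s+1000s^{-1/2})$ and
\[
E_1=\int PF^2\varphi,\qquad E_2=\int\psi d^2,\qquad Q=\int P|\nabla F|^2.
\]
Lemma \ref{linear} shows that $E_1$ is bounded for $\tau\le0$. So is $E_2$, by \eqref{dbound}, since $\mathcal U_{t,t'}G_{t'}=G_t$ and hence $\mathcal U_{t,t'}$ is a contraction from $L^2(G_{t'}^{-1})$ to $L^2(G_t^{-1})$. As $\int PF=0$, \eqref{gauss} gives $\int VPF^2\le CQ$.

The transport by $u_1$ does not contribute to $E_1'$ or $E_2'$, because $P$ and $\psi$ are radial. Dropping the consumption term, which has a good sign, we find
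\begin{align*}
E_1'&\le-2\int(P\nabla F-PF\nabla c_1-\bar n\nabla d)\cdot\nabla(F\varphi)+8\int PF^2c_1\mathcal Lc_1\\
&\le\int P\Big(-2|\nabla F|^2+2|\nabla F|\big(|F\nabla c_1|+|\nabla d|\big)-8|F\nabla c_1|^2\Big)\\
&\qquad+C\Gamma\int P\big(|\nabla F|^2+|F\nabla c_1|^2+|\nabla d|^2+VF^2\big).
\end{align*}
Therefore, for small $\Gamma$,
\begin{equation}\label{E1}
E_1'\le-Q+5\int P|\nabla d|^2.
\end{equation}
Next, $\mathcal L^*\psi\le V^2(s/2-4s^{-1/2})$, while \eqref{core} implies $2\psi\bar c|d\rho|\le C\Gamma V^2(1+s)d^2+C\Gamma VPF^2$. Since $\psi\ge P$ and $1\le s+s^{-1/2}$, for small $\Gamma$ we obtain
\[
E_2'\le-2\int P|\nabla d|^2+\int\big[V^2(s-3s^{-1/2})-2Pn_1\big]d^2+C\Gamma Q.
\]
Where $n_1\ge P/2$, the bracket is at most $-V^2(s+s^{-1/2})$, because $2s-s^2\le2s^{-1/2}$. The set $\{n_1<P/2\}$ is empty in the second situation. In the first, on this set we have $F\le-1/2$ and $|d|\le\Gamma\le2\Gamma|F|$, so the same bound holds up to an error $2VPd^2\le8\Gamma^2VPF^2$. Consequently
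\[
E_2'\le-2\int P|\nabla d|^2-\nu E_2+C\Gamma Q.
\]
Together with \eqref{E1}, this gives $(E_1+3E_2)'\le-\nu(E_1+3E_2)$ if $\Gamma\le\delta_*$. Since $E_1+3E_2$ is bounded on $(-\infty,0]$, it vanishes.\fin

For $z\in\R^2$, let $c_0^*(z)=\lim_{r\to0}\|c_0\|_{L^\infty(B_r(z))}$. We say that $c_0$ has vanishing mean oscillation at $z$ if $\inf_{k\in\R}r^{-2}\int_{B_r(z)}|c_0-k|\to0$ as $r\to0$. This holds if $c_0$ is continuous at $z$ or, by the Poincar\'e inequality, if $\nabla c_0\in L^2$ near $z$.

\begin{theorem}{(Uniqueness)}\label{unique}
Assume \eqref{data}, and suppose that each atom $z$ of $n_0$ satisfies one of the following conditions:
\begin{itemize}
\item[$(a)$] $n_0(\{z\})\,c_0^*(z)\le\varepsilon\big(n_0(\{z\})+c_0^*(z)+|\zeta_0(\{z\})|\big)$;
\item[$(b)$] $c_0^*(z)\le\delta_*$ and $c_0$ has vanishing mean oscillation at $z$.
\end{itemize}
Then the mild solution of \eqref{CNS} is unique.
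\end{theorem}

\pf For the difference of two solutions, set $\Phi=|d|+\sqrt t\,(|\nabla d|+|w|)$ and $D(T)=\sup_{\R^2\times(0,T]}\Phi$. Lemma \ref{linear} gives
\begin{equation}\label{Dcontrol}
\tn\rho_T+\tn\omega_T\le CD(T),\qquad T\le1.
\end{equation}
If $D(T)=0$ for some $T>0$, we conclude by the uniqueness for regular data. Otherwise, there are $t_j\to0$ and $x_j\in\R^2$ with $\Phi(x_j,t_j)\ge D(t_j)/2>0$. We translate $x_j$ to the origin and apply \eqref{scaling} with $\lambda=\sqrt{t_j}$. The rescaled forces tend to zero in $L^\infty$.

After passing to a subsequence, for each atom $z$ of $n_0+|\zeta_0|$ the points $(z-x_j)/\sqrt{t_j}$ either converge or tend to infinity. They converge for at most one atom. Any finite measure is the sum of finitely many atoms and a measure whose mass on small balls is uniformly as small as we wish. Hence the rescaled measures converge weakly-$*$ either to zero, or to $n_0(\{z\})\delta_a$ and $\zeta_0(\{z\})\delta_a$ for some $z$ and $a$. Along a further subsequence, the rescaled $c_0$ converge weakly-$*$. In the second case their limit is at most $c_0^*(z)$, and it is constant under $(b)$. By Lemma \ref{compact}, the two solutions converge to solutions that satisfy the hypotheses of Proposition \ref{liouville}, up to a translation. Note that (a) there is automatic if $M=0$.

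Divide the rescaled differences by $D(t_j)$. By \eqref{Dcontrol}, the resulting triples are bounded in the Kato-type norm on $(0,1]$, and they solve \eqref{diff}. As in Lemma \ref{compact}, a subsequence converges locally uniformly, together with $\nabla d$ and $w$, to a solution of the limit system. This solution has $\Phi(0,1)\ge1/2$, which contradicts Proposition \ref{liouville}.\fin

\begin{remark}
\begin{itemize}
\item[$(i)$] (Large atoms) Condition $(b)$ restricts neither the mass nor the circulation. If $\nabla c_0\in L^2$ and $\|c_0\|_\infty\le\delta_*$, the solution is unique for all finite measures $n_0\geq0$ and $\zeta_0$.
\item[$(ii)$] (Atomless densities) If $n_0$ has no atoms, for instance if it is an $L^1$-function or a filament, the solution is unique for all $c_0$, $\zeta_0$ and $\phi$ as in \eqref{data}.
\end{itemize}
\end{remark}

\section{Non-uniqueness of solutions with a Dirac mass}\label{secN}

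In this section $\phi=0$ and $\zeta\equiv0$, and points of the plane are written $z=(x,y)$.

\begin{theorem}{(Non-uniqueness)}\label{nonunique}
For every sufficiently small $m>0$, there are $M>0$ and $c_0\in L^\infty(\R^2)$, with $c_0\geq1$ and $M\|c_0\|_\infty\le2m$, such that \eqref{CNS} with data $(M\delta_0,c_0,0)$ has two global mild solutions $(n_\pm,c_\pm,0)$ satisfying
\begin{equation}\label{sides}
\int_{\{\pm x\ge\sqrt t/32\}}n_\pm(z,t)\,dz\ge\frac34M\qquad\text{for all }t=256^j,\ j\in\mathbb Z.
\end{equation}
\end{theorem}

The data have the form
\begin{equation}\label{c0}
c_0=\chi^2+\chi h_0(y)+H_0(x,y),\qquad M=m\chi^{-2},
\end{equation}
where $h_0$ and $H_0$ are bounded and invariant under $z\mapsto16z$, and $\chi$ is a large number chosen last. The constant term makes the consumption rate nearly independent of $c$. The second term confines the bacteria to a moving line $y=\gamma(t)$. The third imposes an essentially arbitrary drift along this line.

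We view $n/M$ as the law of a diffusion, and $W$ will denote $\sqrt2$ times a standard one-dimensional Brownian motion. Paths are controlled by an elementary lemma.

\begin{lemma}\label{barrier}
Let $f$ be continuous on $[s_0,s_1]$, and let $V\ge0$ and $\ell>0$. Suppose that $f(t)-f(s)\le\ell-V(t-s)$ whenever $s\le t$ and $f([s,t])\subset[a,a']$. If $\max\{a,f(s_0)\}+\ell<a'$, then $f(t)\le\max\{a,f(s_0)-V(t-s_0)\}+\ell$ on $[s_0,s_1]$.
\end{lemma}

\pf Up to the first time at which $f=a'$, apply the hypothesis from the last time at which $f\le a$, or from $s_0$ if there is none. The resulting bound shows that $a'$ is never reached.\fin

\subsection{Confinement to a line}

Let
\[
h_0=A\mathbf 1_{(0,\infty)}+\sum_{k\in\mathbb Z}\mathbf 1_{[4^k/2,\,4^k]},\qquad h(\cdot,t)=g_t*h_0,\qquad q(y,t)=\frac{h_y(y,t)}{g_t(y-1)}.
\]
Then $h(4y,16t)=h(y,t)$, and $h_y>0$ for $y\le0$. For $y\in[1/2,2]$ we write
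\[
h_y=Ag_t(y)+g_t(y-\tfrac12)-g_t(y-1)+g_t(y-2)+g_t'*r_0,
\]
where $|r_0|\le1$ and $r_0$ is supported in $[0,1/4]\cup[4,\infty)$. The last term and its first two derivatives are at most $Ct^{-C}e^{-1/(64t)}\big(g_t(y-\frac12)+g_t(y-2)\big)$ for $t\le1$. Each quotient $g_t(y-a)/g_t(y-1)$ is an exponential in $y$. Hence there is $t_1>0$, independent of $A\geq0$, such that for $t\le t_1$ we have $q_{yy}>0$ on $[1/2,2]$ and $q>0$ at both endpoints. We fix $A$ so large that $q>0$ on $[1/2,2]\times[t_1,\infty)$. This is possible because $g_t(y)\ge\nu/\sqrt t$ there, while the other terms are $O(1/\sqrt t)$.

We have $q(1,t)\to-1$ as $t\to0$. At an interior minimum point of $q(\cdot,t)$ with $t\le t_1$, the heat equation gives $q_t=q_{yy}>0$. So $\min_{[1/2,2]}q(\cdot,t)$ vanishes at exactly one time $t_*$, and has positive derivative there. For $t<t_*$, the function $q(\cdot,t)$ has two zeros in $[1/2,2]$ and is negative between them. Let $y_-(t)$ be the smaller one, and define
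\[
\gamma(t)=4^ky_-(16^{-k}t)\qquad\text{for }16^{k-1}t_*\le t<16^kt_*,\ k\in\mathbb Z.
\]
Then $\gamma>0$, $\gamma(16t)=4\gamma(t)$, and $\gamma$ is smooth except at the times $16^kt_*$.

\begin{lemma}\label{confine}
Let $Y_t=\int_0^t(\chi h_y(Y_s,s)+\eta_s)\,ds+W_t$, with $Y$ and $\eta$ adapted and $|\eta_s|\le\chi^{1/4}s^{-1/2}$. Then, for large $\chi$,
\[
\int_0^T\E\min\{1,|Y_t-\gamma(t)|\}\,dt\le C_T\chi^{-1/10}.
\]
\end{lemma}

\pf By scaling, it suffices to integrate over $[t_*/16,t_*]$. Put $\epsilon=\chi^{-1/10}$.

The function $a(\xi)=\min_{t>0}\sqrt t\,h_y(\xi\sqrt t,t)$ is bounded, Lipschitz, and positive for $\xi\le0$. In the time $\log t$, the process $\xi=Y_t/\sqrt t$ has drift at least $\chi a(\xi)-\chi^{1/4}-\xi/2$, and its laws are tight. Compare it with the ergodic diffusion having exactly this drift, started from the same point at a time tending to $-\infty$. The invariant density of that diffusion is proportional to $\exp(\chi\int_0^\xi a-\chi^{1/4}\xi-\xi^2/4)$. It follows that
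\begin{equation}\label{left}
\PP(Y_t\le-\sqrt t)\le e^{-\nu\chi}\qquad\text{for all }t>0.
\end{equation}

Outside an event of probability at most $\chi^{-1}$, we have $|W_t-W_s|\le\chi^{1/10}(\sqrt{t-s}+\chi^{-10})$ for $0\le s\le t\le t_*$. Then $|W_t-W_s|\le\ell+\chi^{1/5}(t-s)/\ell$ for every $\ell\ge\chi^{-2}$. We work on this good event.

Choose $t_2<t_*/16$ such that $h_y\le-\nu/\sqrt t$ when $|y-1|\le\sqrt t$ and $t\le t_2$. For $t\le4\chi^{-3}$ we have $|Y_t|<1$. Apply Lemma \ref{barrier} successively on the intervals $[\tau,4\tau]$, where $\tau=4^{-j}t_2\ge\chi^{-3}$, with $[a,a']=[1,1+\sqrt\tau]$ and $\ell=\sqrt\tau/4$. This gives $Y_{t_2}\le1+\sqrt{t_2}/4$.

For $t_2\le t\le t_*-\epsilon$ we have $\min q\le-\nu\epsilon$. By convexity, $q_y(y_-,t)\le-\nu\epsilon$, so $|y_-'|\le C/\epsilon$, and $q\le-\nu\epsilon(y-y_-)$ for $0\le y-y_-\le\nu\epsilon$. We can therefore choose a curve $\Upsilon$ on $[t_2,t_*-\epsilon]$ such that
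\begin{gather*}
\Upsilon(t_2)=1+\sqrt{t_2}/4,\qquad\Upsilon=\gamma+\epsilon^2\ \text{ for }t\ge t_*/16,\\
|\Upsilon'|\le C/\epsilon,\qquad h_y\le-\nu\epsilon^3\ \text{ on }[\Upsilon,\Upsilon+\epsilon^2].
\end{gather*}
As $\chi\epsilon^3\gg\chi^{1/5}\epsilon^{-2}+\chi^{1/4}+\epsilon^{-1}$, Lemma \ref{barrier} applies to $Y-\Upsilon$ with $\ell=\epsilon^2/2$. Thus $Y\le\gamma+2\epsilon^2$ on $[t_*/16,t_*-\epsilon]$.

Finally, let $t\in[t_*/16+2\epsilon,t_*-\epsilon]$. During $[t-\epsilon,t]$ we have $h_y\ge\nu\epsilon^2$ wherever $\epsilon\le\gamma-y\le3+\sqrt{t_*}$. We use \eqref{left} at time $t-\epsilon$ and apply Lemma \ref{barrier} to $\gamma-Y$, with $\ell=\epsilon$ and $V=\nu\chi\epsilon^2$. This gives $Y_t\ge\gamma(t)-2\epsilon$ outside an event of probability $C/\chi$, and the lemma follows.\fin

\subsection{Prescribing the drift along the line}

Let $J\ge1$. We call $b(x,t)$ \emph{admissible} if $b(x,t)=16\,b(16x,256t)$ and, for $1\le t<256$, it is a step function of $t$ whose values are continuous functions of $x$, bounded by $J$, with a common period and mean zero. The next lemma is a Runge-type property (cf.\ \cite{Jones}).

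\begin{lemma}\label{runge}
Let $b$ be admissible and $\delta>0$. There is $H_0\in L^\infty(\R^2)$ with $H_0(16z)=H_0(z)$ such that $\vartheta(x,t):=\partial_xe^{t\Delta}H_0(x,\gamma(t))-b(x,t)$ satisfies $\|\vartheta\|_{L^4(1,256;L^\infty)}\le\delta$.
\end{lemma}

\pf We claim that, for $\kappa>0$, the functions $t\mapsto e^{-\kappa t}(g_t*\psi)(\gamma(t))$ with $\psi\in C_c^\infty(-\infty,-1)$ are dense in $L^4(0,\infty)$. Let $f_0\in L^{4/3}$ annihilate them. Put $f=e^{-\kappa t}f_0\in L^1\cap L^{4/3}$ and
\[
\Psi(y,s)=\int_s^\infty g_{t-s}(y-\gamma(t))f(t)\,dt.
\]
Then $\Psi(y,0)=0$ for $y<-1$. Since $\gamma>0$, the function $\Psi(-1,\cdot)$ is bounded, and the Poisson formula for the half-line gives
\[
\Psi(-1-a,s)=\int_0^\infty\frac a{\sqrt{4\pi r^3}}\,e^{-a^2/4r}\,\Psi(-1,s+r)\,dr,\qquad a>0.
\]
Taking $s=0$, the uniqueness of the Laplace transform yields $\Psi(-1,\cdot)=0$. Hence $\Psi=0$ for $y<-1$. For a.e.\ $s$, the function $\Psi(\cdot,s)$ is continuous on $\R$ and analytic on $(-\infty,\gamma(s))$, so $\Psi(\gamma(s),s)=0$. The energy estimate for $\Psi_\epsilon=g_\epsilon*\Psi$ reads
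\[
\iint|\partial_y\Psi_\epsilon|^2\le\int_0^\infty f(s)\Psi_{2\epsilon}(\gamma(s),s)\,ds.
\]
The right-hand side tends to $0$ by dominated convergence, as $|f(s)f(t)||t-s|^{-1/2}$ is integrable by the Hardy-Littlewood-Sobolev inequality. Thus $\Psi=0$. Integrating in $y$, we get $f=0$, which proves the claim.

Now approximate $b\mathbf 1_{[1,256)}$ uniformly by a finite sum $\sum_lb_l(t)\partial_x\sin(k_lx+\theta_l)$, with $k_l\ne0$ and $b_l$ supported in $[1,256]$. Apply the claim with $\kappa=k_l^2/2$ to approximate $e^{\kappa t}b_l$. We obtain $H^0=\sum_l\sin(k_lx+\theta_l)\psi_l(y)$ for which
\[
\vartheta^0=\partial_xe^{t\Delta}H^0(x,\gamma(t))-b\mathbf 1_{[1,256)}
\]
makes the sum $\sum_{j\in\mathbb Z}4^j\|\vartheta^0\|_{L^4(256^j,256^{j+1};L^\infty)}$ smaller than $\delta$. Set $H_0(z)=\sum_{j\in\mathbb Z}H^0(16^jz)$. This function is bounded, because the supports have bounded overlap. Finally, $\vartheta=\sum_j16^j\vartheta^0(16^jx,256^jt)$, whose norm is at most the above sum.\fin

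\subsection{Reduction to one dimension}

Fix an admissible $b$, take $H_0$ from Lemma \ref{runge} with $\delta\le1/5$, and define $c_0$ and $M$ by \eqref{c0}. For $t_0\in256^{\mathbb Z}$ and a choice of sign, we construct a diffusion $Z=(X,Y)$ with density $\rho$ as follows.

For $t\le t_0$, let $X_t=\pm10\sqrt t+W_t$, and let $Y$ be an independent process as in Lemma \ref{confine} with $\eta=0$. Such a process exists by tightness, after cutting off the drift near $t=0$. For $t\ge t_0$, let $(n,c)$ be the solution from Theorem \ref{exist} with the regular data $(M\rho(t_0),e^{t_0\Delta}c_0)$ at time $t_0$, and continue $Z$ with drift $\nabla c$. Then $n=M\rho$ and
\begin{equation}\label{hole}
c=e^{t\Delta}c_0-v,\qquad v(t)=\int_{t_0}^te^{(t-s)\Delta}(Mc\rho)(s)\,ds.
\end{equation}
With $\varsigma=\chi^{-1/40}$, we approximate the force due to the depletion $v$ by
\begin{equation}\label{beta}
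\beta(x,t)=-m\int_{\{t_0<s<(1-\varsigma)t\}}g_{t-s}(\gamma(t)-\gamma(s))\,\E g'_{t-s}(x-X_s)\,ds.
\end{equation}
For $t\ge t_0$, define the remainder $R$ by $\partial_xc(z,t)=(b+\vartheta+\beta)(x,t)+R(z,t)$.

\begin{proposition}\label{reduce}
There is an absolute $m_0>0$ such that, for $m\le m_0$ and all large $\chi$, the following estimates hold uniformly in $t_0\le1$:
\begin{itemize}
\item[$(i)$] $t\|\rho\|_\infty+t\|\nabla c\|_\infty^2\le C\chi^2$ for $t\ge t_0$;
\item[$(ii)$] $\int_{t_0}^{256}\E|R(Z_t,t)|\,dt\le C\chi^{-1/400}$;
\item[$(iii)$] $|\beta|\le J/(2\sqrt t)$, and for $1\le t\le256$ the part $t-s\le J^{-12}$ of \eqref{beta} is at most $C_0J^{-1/4}$ in absolute value.
\end{itemize}
Here $C_0$ is absolute, while $C$ may depend on $b$ and $H_0$ but not on $\chi$.
\end{proposition}

\pf The construction is invariant under scaling by $16$, up to a change of $t_0$, so we prove the estimates for all $t_0$. For $t<t_0$ we set $v=\vartheta=R=0$ and replace $b$ by $\pm5/\sqrt t$. Note that $|b|\le16J/\sqrt t$ and $0\le Mc\le2m$.

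\textit{Step 1: rough bounds.} Let $N=\sup_{t\le T}\sqrt t\|\nabla v\|_\infty$, which is finite. By \eqref{sup}, $t\|\rho\|_\infty\le C_0(N+C\chi)^2$. We insert in \eqref{hole} the bound
\[
\|\nabla e^{r\Delta}(Mc\rho)\|_\infty\le C_0m\min\{r^{-3/2},r^{-1/2}\|\rho\|_\infty\},
\]
and get $N\le C_0m(N+C\chi)$. For small $m$, this proves $(i)$.

Let $\sigma(\cdot,t)$ be the density of $X_t$, and let $\Lambda=\log\chi$. Let $T^*\in(t_0,\infty]$ be the first time at which the continuous function $\sqrt t\|\sigma(t)\|_\infty$ equals $\Lambda$. We work for $t\le T^*$ and will show that $T^*=\infty$. The minimum above may now include the term $r^{-1}\|\sigma\|_\infty$. It follows that
\[
\sqrt t\,(|\nabla v|+|\beta|+|R|)\le C\Lambda^2.
\]
Similarly $|v|\le C\Lambda$, and so $|Mc-m|\le C/\chi$. Lemma \ref{confine} applies to $Y$, continued with $\eta=0$ after $T^*$.

\textit{Step 2: the remainder.} By scaling, let $1\le t\le256$. Step 1 gives
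\begin{equation}\label{vx}
\partial_xv(z,t)=m\int_{t_0}^t\E\,\partial_xG_{t-s}(z-Z_s)\,ds+O(\Lambda^2/\chi).
\end{equation}
For $r=t-s\le\varsigma t$ we use a short-time approximation, in the spirit of \cite{FP}. Put $\epsilon=\sqrt r$ and $\Xi=\partial_xG_r(z-Z_s)$. Let $\mathbb Q$ be the law of $Z$ on $[0,s]$ when its drift on $[s-\epsilon,s]$ is replaced by $(0,\chi h_y)$. The removed drift is at most $C\Lambda^2$, so Girsanov's theorem gives $\|d\PP/d\mathbb Q-1\|_{L^4(\mathbb Q)}\le C\Lambda^2\sqrt\epsilon$. Under $\mathbb Q$, the increment $X_s-X_{s-\epsilon}$ is Gaussian and independent of $(X_{s-\epsilon},Y_s)$. Since $\sigma(s-\epsilon)\le C\Lambda$, we obtain
\[
|\E_{\mathbb Q}\Xi|\le Cr^{-1/2}\Lambda\|g'_{r+\epsilon}\|_1\le C\Lambda r^{-3/4},\qquad\|\Xi\|_{L^{4/3}(\mathbb Q)}\le Cr^{-1/2}\Lambda\|g_r'\|_{4/3}\le C\Lambda r^{-9/8}.
\]
Hence $|\E\,\Xi|\le C\Lambda^3r^{-7/8}$, and this range contributes at most $C\Lambda^3\varsigma^{1/8}$ to \eqref{vx}.

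For $t-s>\varsigma t$, the kernel and its gradient are at most $C\varsigma^{-2}$. By Lemma \ref{confine}, replacing $Y_s$ by $\gamma(s)$ and $y$ by $\gamma(t)$ costs at most $C\varsigma^{-2}(\chi^{-1/10}+\min\{1,|y-\gamma(t)|\})$. The same bound covers the replacement of $y$ by $\gamma(t)$ in $\partial_xe^{t\Delta}H_0$. Using Lemma \ref{confine} once more, we get
\[
\int_{[1,256]\cap(0,T^*]}\E|R(Z_t,t)|\,dt\le C\big(\Lambda^3\chi^{-1/320}+\chi^{-1/20}\big)\le C\chi^{-1/400}.
\]
Summation over the smaller scales gives $(ii)$ up to time $T^*$.

\textit{Step 3: closing the estimates.} The marginal solves
\[
\partial_t\sigma+\partial_x\big((b+\vartheta+\beta)\sigma+f\big)=\partial_x^2\sigma,\qquad f=\int R\rho\,dy.
\]
For $1/2\le t\le256$ we have $|f|\le C\Lambda^3$ and $\|f\|_{L^1_{t,x}}\le C\chi^{-1/400}$. So $\|f\|_{L^8_{t,x}}\le1$ for large $\chi$. Let $B=16J+\sup_{t\le T^*}\sqrt t\|\beta\|_\infty$. Applying (P1) at the length scale $\sqrt t/(2B)$, and then scaling by powers of $16$, we get for all $t\le T^*$
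\[
\|\sigma(t)\|_\infty\le C_0B/\sqrt t,\qquad[\sigma(t)]_{C^{1/4}}\le C_0(B/\sqrt t)^{5/4}.
\]
The integrand in \eqref{beta} is at most $C_0r^{-3/2}$, where $r=t-s$. For $s\ge t/2$ it is also at most $C_0r^{-7/8}(B/\sqrt t)^{5/4}$. Thus $\sqrt t|\beta|\le C_0mB$, which gives $(iii)$ and $B\le17J$ for small $m$. In particular $\sqrt t\|\sigma\|_\infty\le C_0J<\Lambda$, and therefore $T^*=\infty$.\fin

\subsection{A drift that preserves the majority}

We now choose $b$. A few bacteria of each group are made to withstand a strong current, and those that succeed join the other group. The chance of success is exponentially sensitive to the weak force $\beta$, much as in kinetic proofreading \cite{Hopfield}.

\begin{proposition}\label{majority}
Let $0<m\le m_0$. One can choose $b$, $\delta$ and $\chi$ so that, for every $t_0\le1$ and either sign,
\[
\PP(\pm X_1\ge1/32)\ge3/4\quad\Longrightarrow\quad\PP(\pm X_{256}\ge1/2)\ge3/4.
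\]
\end{proposition}

\pf \textit{Step 1: the drift.} Fix times $T_1\in(110,120)$ and $T_2\in(130,140)$ near which $\gamma$ is smooth. We shall choose, in this order, $d$ small, $K$ large, $\delta$ small and $\chi$ large. Put
\[
T=d^3,\quad x_*=-1-d,\quad\mu=\frac m{2\pi d},\quad J=K^5,\quad\eta=\frac1K,\quad\ell=\frac{\sqrt K}J,\quad\varrho=K^{-1/3}.
\]
Consider finitely many points, called \emph{wells}, with one \emph{ridge} between any two consecutive wells. The associated profile equals $J\,\mathrm{sign}(w-x)$ in the basin of each well $w$, except within distance $1/(2J)$ of the wells and ridges, where it is interpolated linearly. For $1\le t<256$, the default value of $b(\cdot,t)$ is the profile with wells $\pm1$ and ridge $0$. Near $T_1$ we \emph{test} the well $-1$ in four phases:
\begin{center}
\begin{tabular}{llll}
phase&time interval&wells&ridges\\ \hline
shift&$[T_1-2\eta,\,T_1-\eta)$&$-2,\ 1$&$0$\\
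load&$[T_1-\eta,\,T_1)$&$-2,\ x_*,\ 1$&$-2+10\ell,\ 0$\\
hold&$[T_1,\,T_1+T)$&$-2,\ 1$&$0$\\
release&$[T_1+T,\,T_1+T+\eta)$&$-2,\ 1$&$-3/2$
\end{tabular}
\end{center}
During the hold phase, the value $-J$ is replaced by $-K$ for $|x-x_*|\le\varrho$, with linear transitions of width $1/J$. Near $T_2$ we test the well $+1$ by the mirror image of this procedure. Finally, we modify the profiles for $|x|\ge J^2$ and extend $b$ by scaling, so that it is admissible.

\textit{Step 2: typical paths.} Let $W$ be the noise driving $X$. For $r\in\{\ell,\eta\}$, let $\G_r$ be the event that
\begin{equation}\label{modulus}
|W_t-W_s|\le\frac J4(t-s)+\frac r2\qquad(0\le s\le t\le256)
\end{equation}
and that $\int_{t_0}^{256}(\|\vartheta\|_\infty+|R(Z_t,t)|)\,dt\le1/J$. By a union bound over time steps of length $J^{-2}$, \eqref{modulus} fails with probability at most $CJ^2e^{-\nu Jr}$. By Proposition \ref{reduce} $(ii)$, we can thus choose $\delta$ and $\chi$ so that
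\[
\PP(\G_\eta^c)\le e^{-K^3},\qquad\PP(\G_\ell^c)\le e^{-\nu\sqrt K}.
\]
Recall that $|\beta|\le J/2$ for $t\ge1$. On $\G_r$, Lemma \ref{barrier} shows that, wherever $b=\pm J$, the path follows $b$ with speed at least $J/4$, up to an error $r$. In particular, it reaches the $2r$-neighborhood of a well at distance $D$ within time $4D/J$ and stays there, provided that it starts in the basin of this well and that both the path and the well are farther than $2r$ from the ridges.

On $\G_\eta$ we have $|X_1|\le20J$, since $\int_0^1\|b\|_\infty\,dt\le17J$. So the region $|x|\ge J^2$ is never visited for $1\le t\le256$. Paths rarely linger at the ridge $0$. Indeed, $2+2x(b+\beta)\ge1/2$ for $|x|\le3\eta$. If $\G_\eta$ holds and $|X|\le3\eta$ throughout $[1,2]$, then It\^o's formula for $X^2$ forces $\int_1^2X\mathbf 1_{\{|X|\le3\eta\}}\,dW\le-1/8$, which has probability at most $e^{-\nu K^2}$. Consequently,
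\begin{equation}\label{ppm}
p_\pm:=\PP(|X_{100}\mp1|\le2\eta)\qquad\text{satisfy}\qquad p_++p_-\ge1-e^{-\nu K^2}.
\end{equation}
Call a path \emph{typical} if it belongs to $\G_\ell$ and does not linger. After $t=100$, a typical path on the right stays within $2\ell$ of $1$ until the second test. A typical path on the left stays within $2\ell$ of $-1$ until $T_1-2\eta$. It then moves to $-2$ in time $C/J$, stays within $2\ell$ of $-2$ during the test, and returns. The second test is symmetric.

\textit{Step 3: the force during the hold phase.} We claim that
\begin{equation}\label{signal}
|\beta(x,t)+\mu p_-|\le\mu/10\qquad\text{for }|x-x_*|\le2\varrho,\quad T_1\le t\le T_1+T.
\end{equation}
The kernel in \eqref{beta} is at most $C_0(t-s)^{-3/2}$. The range $t-s\le J^{-12}$ contributes $O(J^{-1/4})$ by Proposition \ref{reduce} $(iii)$. In the remaining range, atypical paths contribute $O(J^6e^{-\nu\sqrt K})$, and the transit from $-1$ to $-2$ contributes $O(J^{-1}\eta^{-3/2})$. These three terms tend to $0$ as $K\to\infty$. The times $s<T_1-1$, and the positions near $-2$ or $1$, contribute at most $C_0m$. What is left comes from the stay near $-1$. Up to an error that tends to $0$ as $K\to\infty$, it equals
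\[
-mp_-\int_{t-T_1}^{t-T_1+1}\frac d{8\pi r^2}\exp\Big(-\frac{d^2+(\gamma(t)-\gamma(t-r))^2}{4r}\Big)\,dr.
\]
Since $t-T_1\le d^3$ and $\gamma$ is Lipschitz near $T_1$, the integral is $(1+o(1))/(2\pi d)$ as $d\to0$. This proves \eqref{signal}, for $d$ small and then $K$ large. The mirror estimate, with $p_+$, holds in the second test.

\textit{Step 4: the transfer probabilities.} Let $\theta=p_-$ and $V_\pm(\theta)=K+\mu\theta\pm\mu/10$. On $\G_\eta$, a path near $1$ is not affected by the first test. Consider a path that is within $2\eta$ of $-1$ when the test begins.

On $\G_\eta$, it stays below $x_*+2\varrho$ during the hold phase. If it visits $(-\infty,x_*-2\varrho]$ in the interval $[T_1,T_1+T-K^{-2}]$, then it is carried to $-2$ and later returns to $-1$. Otherwise, \eqref{signal} gives $b+\beta\le-V_-$ along the path throughout this interval, so the increment of $W$ over it is at least $V_-T-5\varrho$. Hence, on $\G_\eta$, the path returns to $-1$ outside an event of probability at most
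\[
\kappa_{\rm out}(\theta)=\exp\big(-\tfrac T4V_-(\theta)^2+CK^{2/3}\big).
\]

For a bound in the other direction, start from the event $\{|X_{100}+1|\le2\eta,\ |X_{T_1-\eta}+2|\le2\ell\}$. Its probability is at least $\theta-e^{-\nu\sqrt K}$. We impose three conditions on the later increments of $W$, which are independent of this event and of each other.
\begin{itemize}
\item The increment over the first $\ell/J$ units of time of the load phase lies in $[20\ell,21\ell]$. This has probability at least $e^{-C\sqrt K}$.
\item Inequality \eqref{modulus} holds with $r=\ell$ during the rest of the load phase. This has probability at least $1/2$.
\item $|W_t-W_{T_1}-V_+(t-T_1)|\le\varrho/10$ during the hold phase, with $V_+=V_+(\theta)$. By the Cameron-Martin formula and the small-ball estimate, this has probability at least $\exp(-V_+^2T/4-C\varrho^{-2})$.
\end{itemize}
Suppose that these conditions and $\G_\eta$ hold. The first places the path in $[-2+16\ell,-2+25\ell]$, beyond the ridge. The second brings it within $2\ell$ of $x_*$ at time $T_1$. By \eqref{signal}, $b+\beta+V_+\ge0$ for $|x-x_*|\le\varrho$. So the third condition and Lemma \ref{barrier} keep the path above $x_*-\varrho$ during the hold phase. The release phase then carries it to $+1$. Thus, on $\G_\eta$, a transfer takes place on an event of probability at least $(\theta-e^{-\nu\sqrt K})\kappa_{\rm in}(\theta)$, where
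\[
\kappa_{\rm in}(\theta)=\exp\big(-\tfrac T4V_+(\theta)^2-CK^{2/3}\big).
\]
Both bounds also hold for the second test, with $\theta=p_+$.

\textit{Step 5: conclusion.} Suppose that $\PP(X_1\le-1/32)\ge3/4$. Then $p_-\ge3/4-e^{-K^3}$, so $p_-\ge0.7$ and $p_+\le0.3$. By Step 4,
\[
\PP(X_{256}\le-1/2)\ge p_-+(p_+-e^{-\nu\sqrt K})_+\,\kappa_{\rm in}(0.3)-\kappa_{\rm out}(0.7)-e^{-K^3}.
\]
Since $V_-(0.7)-V_+(0.3)=\mu/5$, we have
\[
\frac{\kappa_{\rm out}(0.7)}{\kappa_{\rm in}(0.3)}\le\exp\Big(-\frac{\mu TK}{10}+CK^{2/3}\Big)\longrightarrow0\qquad\text{as }K\to\infty,
\]
and also $e^{-K^3}/\kappa_{\rm in}(0.3)\to0$. If $p_+\ge1/8$, the gain therefore exceeds all the losses, and the probability is at least $3/4$. If $p_+<1/8$, then $p_-\ge4/5$ by \eqref{ppm}, and the conclusion is immediate. The other sign is treated in the same way. The order of the tests is irrelevant, since the event defining $\kappa_{\rm out}$ depends only on $W$ and covers all paths that enter the test.\fin

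\textit{Proof of Theorem \ref{nonunique}.} Take $b$, $\delta$ and $\chi$ from Proposition \ref{majority}. Fix a sign and $t_0=256^{-k}$. Since $X_{t_0}=\pm10\sqrt{t_0}+W_{t_0}$, we have $\PP(\pm X_t\ge\sqrt t/32)\ge3/4$ at $t=t_0$. By Proposition \ref{majority}, scaling and induction, the same holds at every $t=256^j\ge t_0$.

Now let $k\to\infty$, with $\chi$ fixed. By Proposition \ref{reduce} $(i)$, the mild solutions $(n,c,0)(t_0+\cdot)$ are bounded in each norm $\|\cdot\|_T$. Moreover, $\E|Z_t|\le C\chi\sqrt t$. So the densities are tight, and the initial data converge weakly-$*$ to $(M\delta_0,c_0,0)$. Lemma \ref{compact} provides a global mild solution with these data that satisfies \eqref{sides}. The two signs give different solutions, since each has total mass $M$.\fin

\begin{remark}
\begin{itemize}
\item[$(i)$] (Sharpness) The two solutions are smooth for $t>0$ and differ at arbitrarily small times. As $m$ can be arbitrarily small, the function $\varepsilon$ in Theorem \ref{unique} $(a)$ cannot be replaced by a constant.
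\item[$(ii)$] (A remaining case) The concentration \eqref{c0} oscillates at every scale near the atom, and $\nabla c_0\notin L^2$. We do not know whether uniqueness holds for arbitrary atoms when $c_0$ is large but continuous, or large with $\nabla c_0\in L^2$. By the proof of Theorem \ref{unique}, it would suffice to establish Proposition \ref{liouville} (b) for every $\Gamma$.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Aronson} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.
\bibitem{BM} J. Bedrossian, N. Masmoudi, Existence, uniqueness and Lipschitz dependence for Patlak-Keller-Segel and Navier-Stokes in $\R^2$ with measure-valued initial data, Arch. Ration. Mech. Anal. 214 (2014), 717--801.
\bibitem{BCD} P. Biler, L. Corrias, J. Dolbeault, Large mass self-similar solutions of the parabolic-parabolic Keller-Segel model of chemotaxis, J. Math. Biol. 63 (2011), 1--32.
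\bibitem{CL} E. A. Carlen, M. Loss, Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier-Stokes equation, Duke Math. J. 81 (1995), 135--157.
\bibitem{CKLL} M. Chae, K. Kang, J. Lee, K.-A. Lee, Global well-posedness of the chemotaxis-Navier-Stokes equations in two dimensions, arXiv:1503.06901.
\bibitem{CP} M. P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.
\bibitem{DLM} R. Duan, A. Lorz, P. Markowich, Global solutions to the coupled chemotaxis-fluid equations, Comm. Partial Differential Equations 35 (2010), 1635--1673.
\bibitem{FL} L. C. F. Ferreira, D. P. A. Lima, Global solutions for a 2D chemotaxis-fluid system with large measures as initial density and vorticity, arXiv:2303.10736.
\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, Bernoulli 16 (2010), 343--360.
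\bibitem{GG} I. Gallagher, Th. Gallay, Uniqueness for the two-dimensional Navier-Stokes equation with a measure as initial vorticity, Math. Ann. 332 (2005), 287--327.
\bibitem{GGL} I. Gallagher, Th. Gallay, P.-L. Lions, On the uniqueness of the solution of the two-dimensional Navier-Stokes equation with a Dirac mass as initial vorticity, Math. Nachr. 278 (2005), 1665--1672.
\bibitem{GW} Th. Gallay, C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier-Stokes equation, Comm. Math. Phys. 255 (2005), 97--129.
\bibitem{HM} M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.
\bibitem{Heihoff} F. Heihoff, Can a chemotaxis-consumption system recover from a measure-type aggregation state in arbitrary dimension?, arXiv:2308.14934.
\bibitem{Hopfield} J. J. Hopfield, Kinetic proofreading: a new mechanism for reducing errors in biosynthetic processes requiring high specificity, Proc. Natl. Acad. Sci. USA 71 (1974), 4135--4139.
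\bibitem{Jones} B. F. Jones, Jr., An approximation theorem of Runge type for the heat equation, Proc. Amer. Math. Soc. 52 (1975), 289--292.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{SWY} F. Shi, W. Wang, G. Yang, Global regularity for the chemotaxis-Stokes system with signal consumption in $\R^3$, arXiv:2609.35204.
\bibitem{Tao} Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, J. Math. Anal. Appl. 381 (2011), 521--529.
\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler, R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, Proc. Natl. Acad. Sci. USA 102 (2005), 2277--2282.
\bibitem{WWX} Y. Wang, M. Winkler, Z. Xiang, Immediate regularization of measure-type population densities in a two-dimensional chemotaxis system with signal consumption, Sci. China Math. 64 (2021), 725--746.
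\bibitem{Winkler} M. Winkler, Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops, Comm. Partial Differential Equations 37 (2012), 319--351.
\bibitem{ZZ} Q. Zhang, X. Zheng, Global well-posedness for the two-dimensional incompressible chemotaxis-Navier-Stokes equations, SIAM J. Math. Anal. 46 (2014), 3078--3105.
\end{thebibliography}

\end{document}
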